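\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eq}[1]{\overset{(#1)}{=}}

\title{On the powers of the braided Connes-Moscovici operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2010, Khalkhali and Pourkia carried the Connes-Moscovici construction over
to Hopf algebras in braided categories. In 2022, Bartulovi\'c computed the
powers of the resulting paracocyclic operator by a long diagrammatic induction.
We give a short proof of his theorem, valid for every modular pair in every
braided category. Following an idea of Crainic, we lift the operator to a
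rotation of tensor factors. The lifting property comes from the invertibility
of fusion operators, and it then remains to take powers of a braid. The same
method yields the categorical Connes-Moscovici trace.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hopf cyclic cohomology goes back to the work of Connes and Moscovici in the
late 1990s~\cite{CM98,CM99}. Its cochains of degree $n$ form the tensor power
$H^{\ot n}$ of a Hopf algebra $H$. They carry an operator $\tau_n$ built from a
character $\delta$ and a grouplike element $\sigma$. The delicate point of the
construction is to determine $\tau_n^{n+1}$, which Connes and Moscovici did by
computing the successive powers of $\tau_n$.

Khalkhali and Pourkia~\cite{KP} defined $\tau_n$ for a Hopf algebra in a braided
category $\B$. For a braided modular pair in involution, they expressed
$\tau_2^3$ through the braiding and announced a formula in higher degrees.
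Bartulovi\'c~\cite[Theorem~2]{B} then computed $\tau_n^k$ for all $k\le n+1$ and
all modular pairs, and deduced that $\tau_n^{n+1}$ is the twist of $H^{\ot n}$
under a suitable involutivity condition. His proof takes about twelve pages of
graphical calculus. It rests on five lemmas comprising seventeen statements,
and it treats the square, the cube, the higher powers and the last power
separately. Coefficients for the braided theory were later studied by
Shapiro~\cite{Sh}.

Our main purpose is to give a short proof of this theorem, which is
Theorem~\ref{powers} below. For vector spaces, the argument reads as follows.
Let $\tS$ be the twisted antipode and put $p(h\ot x)=\tS(h)\cdot x$ for
$h\in H$ and $x\in H^{\ot n}$, so that $\tau_n(x)=p(x\ot\sigma)$. The map $p$ is
$\delta$-invariant for the diagonal action. It therefore obeys the rule of
integration by parts $p(h\cdot x\ot y)=p(x\ot\tS(h)y)$, and so
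\[
\tau_n\,p(h\ot x)=p\big(\tS(h)\cdot x\ot\sigma\big)=p\big(x\ot\tS^2(h)\sigma\big).
\]
Thus $\tau_n$ is induced by a rotation of $n+1$ tensor factors. In a braided
category the rotation becomes a braid, and its powers give a closed formula for
those of $\tau_n$ (Theorem~\ref{closed}). The recursive formulas of~\cite{B}
are rearrangements of this one. The proof needs a single lemma on modules and
no distinction of cases, and its only induction concerns braids.

The projection $p$, the rotation and integration by parts all appear, for
vector spaces and $\sigma=1$, in the work of
Crainic~\cite[Lemma~1.2, Corollary~1.3, Proposition~4.4]{Cr}, to whom the
strategy is due. He checks that $p$ intertwines the rotation with $\tau_n$ by
expanding an iterated coproduct with $2n-1$ legs. Related descriptions of the
Connes-Moscovici object as a quotient are found in~\cite{HKRS,Ka} and, for
symmetric categories, in~\cite{KP}. What we add is a derivation of the
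intertwining relation that survives an arbitrary braiding and an arbitrary
$\sigma$. We deduce it from integration by parts, and we prove the required
identities by cancelling a fusion operator. These operators are classical, see
for instance~\cite{St}. As a by-product, we recover the second main result
of~\cite{B}, the categorical Connes-Moscovici trace (Theorem~\ref{trace}).

Section~\ref{prelim} fixes notation. The results are stated in
Sections~\ref{res1} and~\ref{res2}, and proved in Sections~\ref{pf1}
and~\ref{pf2} respectively. No result of~\cite{B}, \cite{Cr} or~\cite{KP} is
used in the proofs.

\section{Preliminaries on braided categories and Hopf algebras}\label{prelim}

This section collects the standard facts that we need. They can be found
in~\cite{Ma}.

\subsection{Braided categories}
Let $\B$ be a braided monoidal category with unit object $I$ and braiding $c$.
By the coherence theorem we may treat $\B$ as strict. We write $1_X$, or just
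$1$, for the identity of $X$, and $X^n$ for $X^{\ot n}$. The braiding is natural
and satisfies
\begin{equation}\label{hex}
\begin{aligned}
c_{X,Y\ot Z}&=(1_Y\ot c_{X,Z})(c_{X,Y}\ot1_Z),\\
c_{X\ot Y,Z}&=(c_{X,Z}\ot1_Y)(1_X\ot c_{Y,Z}).
\end{aligned}
\end{equation}
These axioms imply the Yang-Baxter equation
\begin{equation}\label{YB}
c_{X,Z\ot Y}(1_X\ot c_{Y,Z})=c_{Y\ot X,Z}(c_{X,Y}\ot1_Z),
\end{equation}
since both sides equal $(1_Z\ot c_{X,Y})c_{X\ot Y,Z}$. A \emph{twist} is a
natural automorphism $\theta$ of the identity functor with
$\theta_{X\ot Y}=(\theta_X\ot\theta_Y)c_{Y,X}c_{X,Y}$.

\subsection{Hopf algebras and modules}
Let $(H,m,u,\Delta,\varepsilon,S)$ be a Hopf algebra in $\B$. Its antipode
satisfies
\begin{equation}\label{anti}
\Delta S=c_{H,H}(S\ot S)\Delta,\qquad \varepsilon S=\varepsilon,\qquad Su=u.
\end{equation}
The action of a left $H$-module $V$ is denoted by $\lambda_V\co H\ot V\to V$.
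Left $H$-modules form a monoidal category, with $\lambda_I=\varepsilon$ and
\begin{equation}\label{diag}
\lambda_{U\ot V}=(\lambda_U\ot\lambda_V)(1_H\ot c_{H,U}\ot1_V)(\Delta\ot1_{U\ot V}).
\end{equation}
Taking $\lambda_H=m$ gives the \emph{diagonal action} on $H^n$. We abbreviate
$1_n=1_{H^n}$ and $c_{i,j}=c_{H^i,H^j}$.

\subsection{Full twists}
The \emph{full twist} $\Theta_j\co H^j\to H^j$ is the braid defined by
\begin{equation}\label{full}
\Theta_0=1_I,\qquad \Theta_{j+1}=c_{1,j}(1_H\ot\Theta_j)c_{j,1}.
\end{equation}
By naturality, $\Theta_j$ commutes with $f^{\ot j}$ for any $f\co H\to H$. If
$\theta$ is a twist, then $\theta_{H^j}=\theta_H^{\ot j}\Theta_j$, because both
sides satisfy the same recursion.

\subsection{Fusion operators}
The \emph{fusion operator} of a left $H$-module $V$ is
\[
\kappa_V=(1_H\ot\lambda_V)(\Delta\ot1_V)\co H\ot V\to H\ot V.
\]
Coassociativity, the module axioms and the antipode axiom show that it is
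invertible, with
\begin{equation}\label{inv}
\kappa_V^{-1}=\big(1_H\ot\lambda_V(S\ot1_V)\big)(\Delta\ot1_V).
\end{equation}

\section{Modular pairs and powers of the paracocyclic operator}\label{res1}

\subsection{Modular pairs}
A \emph{modular pair} $(\delta,\sigma)$ consists of an algebra morphism
$\delta\co H\to I$ and a coalgebra morphism $\sigma\co I\to H$ with
$\delta\sigma=1_I$. We fix such a pair and define endomorphisms of $H$ by
\begin{gather*}
\tS=(\delta\ot S)\Delta,\qquad
\gamma=(\delta\ot1_H\ot\delta S)(\Delta\ot1_H)\Delta,\\
R=m(1_H\ot\sigma),\qquad L=m(S\sigma\ot1_H),\qquad \ad=LR,\qquad \phi=R\tS^2.
\end{gather*}
For a left $H$-module $V$, put
\[
p_V=\lambda_V(\tS\ot1_V)\co H\ot V\to V,
\]
and write $p_n=p_{H^n}$. The \emph{paracocyclic operator} of~\cite{KP,B} is
\[
\tau_n=p_n(1_n\ot\sigma)\co H^n\to H^n.
\]
That is, $\tau_0=1_I$ and $\tau_n=\lambda_{H^n}(\tS\ot1_{n-1}\ot\sigma)$ for
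$n\ge1$.

A bar marks the same constructions for the modular pair $(\varepsilon,u)$. For
this pair $\tS$ becomes $S$, while $\gamma$, $R$ and $L$ become the identity. In
particular $\bar p_V=\lambda_V(S\ot1_V)$ and $\bar\phi=S^2$.

\subsection{Powers of the paracocyclic operator}
Let $w=(m\ot1_H)(\tS\ot\Delta)\co H^2\to H^2$.

\begin{thm}[{\cite[Theorem~2]{B}}]\label{powers}
If $2\le k\le n$, then
\begin{equation}\label{kth}
\tau_n^k=c_{1,n-1}\,(\tau_1\ot F_{n,k})\,(c_{k-2,1}\ot1_{n-k+1})\,
(1_{k-2}\ot w\ot1_{n-k}),
\end{equation}
where
\[
F_{n,k}=(1_{n-k}\ot R^{\ot k-1})\;\bar\tau_{n-1}^{\,k-1}\;
(\gamma^{\ot k-2}\ot1_{n-k+1}).
\]
Moreover,
\begin{equation}\label{last}
\tau_n^{n+1}=
\begin{cases}
\ad\,S^2\gamma&\text{if }n=1,\\[2pt]
c_{1,n-1}\big(\tau_1^2\ot\ad^{\ot n-1}\,\bar\tau_{n-1}^{\,n}\,
\gamma^{\ot n-1}\big)c_{n-1,1}&\text{if }n\ge2.
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
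In~\cite{B} these formulas are string diagrams. There $R^{\ot j}$ and
$\ad^{\ot j}$ appear as the right diagonal and right adjoint actions of $\sigma$
on $H^j$, and $\gamma^{\ot j}$ as the left coadjoint coaction followed by
$\delta$, see~\cite[Sections~2.12--2.14]{B}. We have transcribed the diagrams
of~\cite{B} into composites from their labels and the accompanying text, without
the drawings at hand. The next theorem gives the same powers in a form that
does not depend on this transcription.
\end{rmk}

We shall deduce Theorem~\ref{powers} from the following closed formulas, in
which $\Phi_j=\phi^{\ot j}\Theta_j$.

\begin{thm}\label{closed}
If $n\ge0$ and $1\le k\le n+1$, then
\begin{equation}\label{closedk}
\tau_n^k=p_n\,c_{k-1,n-k+2}\,(\Phi_{k-1}\ot1_{n-k+1}\ot\sigma).
\end{equation}
In particular,
\begin{equation}\label{closedlast}
\tau_n^{n+1}=(\ad\,S^2\gamma)^{\ot n}\,\Theta_n.
\end{equation}
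\end{thm}

Both theorems are proved in Section~\ref{pf1}. The two corollaries below are
\cite[Corollaries~3 and~4]{B}, and they use only~\eqref{closedlast}.

\begin{cor}\label{compare}
For all $n\ge0$, we have
$\tau_n^{n+1}=\ad^{\ot n}\,\bar\tau_n^{\,n+1}\,\gamma^{\ot n}$.
\end{cor}

\begin{proof}
Formula~\eqref{closedlast} for $(\varepsilon,u)$ reads
$\bar\tau_n^{\,n+1}=(S^2)^{\ot n}\Theta_n$, and $\Theta_n$ commutes with
$\gamma^{\ot n}$.
\end{proof}

If $\B$ has a twist $\theta$, we call $(\delta,\sigma)$ a \emph{$\theta$-twisted
modular pair in involution} when $\ad\,S^2\gamma=\theta_H$.

\begin{cor}
A $\theta$-twisted modular pair in involution satisfies
$\tau_n^{n+1}=\theta_{H^n}$ for all $n\ge0$.
\end{cor}

\begin{proof}
By~\eqref{closedlast}, $\tau_n^{n+1}=\theta_H^{\ot n}\Theta_n=\theta_{H^n}$.
\end{proof}

\section{The categorical Connes-Moscovici trace}\label{res2}

This section and Section~\ref{pf2} play no part in the proof of
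Theorem~\ref{powers}. In both, $\B$ has a twist $\theta$.

\subsection{Two paracocyclic objects}
The object $\mathbf{CM}_\bullet(H,\delta,\sigma)$ of~\cite{KP} is $H^n$ in degree
$n$, with paracocyclic operator $\tau_n$. Its cofaces $H^{n-1}\to H^n$ are
\[
d_0=u\ot1_{n-1},\qquad d_i=1_{i-1}\ot\Delta\ot1_{n-1-i}\quad(0<i<n),\qquad
d_n=1_{n-1}\ot\sigma,
\]
and its codegeneracies $H^{n+1}\to H^n$ are $s_j=1_j\ot\varepsilon\ot1_{n-j}$ for
$0\le j\le n$.

For a coalgebra $(C,\Delta_C,\varepsilon_C)$, the object $\mathbf C_\bullet(C)$
of~\cite{B} is $C^{n+1}$ in degree $n$, with paracocyclic operator
$\tau_n^C=c_{C,C^n}(\theta_C\ot1)$. Number the tensor factors from $0$. The coface
$d_i^C\co C^n\to C^{n+1}$ applies $\Delta_C$ to factor $i$ if $i<n$, and
$d_n^C=\tau_n^Cd_0^C$. The codegeneracy $s_j^C$ applies $\varepsilon_C$ to factor
$j+1$.

\subsection{Traces}
For $f\co C\ot X\to X'$ and $g\co C\ot Y\to Y'$, put
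\[
f\star g=(f\ot g)(1_C\ot c_{C,X}\ot1_Y)(\Delta_C\ot1_{X\ot Y}).
\]
By coassociativity and~\eqref{hex}, this product is associative, and its unit is
$\varepsilon_C$. Suppose that $C$ is an \emph{$H$-module coalgebra}. This means
that it has a right action $r\co C\ot H\to C$ with
\begin{equation}\label{modcoalg}
\Delta_C\,r=(r\star r)(1_C\ot\Delta),\qquad
\varepsilon_C\,r=\varepsilon_C\ot\varepsilon.
\end{equation}
A \emph{$\delta$-invariant $\sigma$-trace} is a morphism $\alpha\co I\to C$ with
\begin{equation}\label{tracedef}
r(\alpha\ot1_H)=\alpha\delta,\qquad
\big(1_C\ot r(1_C\ot\sigma)\big)\Delta_C\,\alpha=\tau_1^C\Delta_C\,\alpha.
\end{equation}
It defines morphisms
$\alpha_n=(1_C\ot r^{\star n})(\Delta_C\alpha\ot1_n)\co H^n\to C^{n+1}$.

\begin{thm}[{\cite[Theorem~7]{B}}]\label{trace}
The $\alpha_n$ commute with the cofaces, the codegeneracies and the paracocyclic
operators. They thus define a morphism
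$\mathbf{CM}_\bullet(H,\delta,\sigma)\to\mathbf C_\bullet(C)$.
\end{thm}

\section{Proof of Theorems \ref*{powers} and \ref*{closed}}\label{pf1}

We first prove a lemma on modules and use it to lift $\tau_n$ to a rotation,
which gives Theorem~\ref{closed}. We then rearrange the result into
Formulas~\eqref{kth} and~\eqref{last}.

\subsection{Preliminary facts}
By~\eqref{anti} and coassociativity, $\Delta\tS=c_{H,H}(\tS\ot S)\Delta$.
Composing with $\delta\ot S$ gives $\tS^2=(S\tS\ot\delta S)\Delta=S^2\gamma$, so
that
\begin{equation}\label{phi}
\phi=RS^2\gamma.
\end{equation}
Next, composing~\eqref{inv} with $\delta\ot1_V$ gives
\begin{equation}\label{pk}
p_V=(\delta\ot1_V)\kappa_V^{-1}.
\end{equation}
A morphism $f\co V\to X$ from a left $H$-module to an object of $\B$ is
\emph{$\delta$-invariant} if $f\lambda_V=\delta\ot f$.

\begin{lem}\label{key}
Let $U$ and $V$ be left $H$-modules.
\begin{enumerate}
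\item[(a)] The morphism $p_V\co H\ot V\to V$ is $\delta$-invariant.
\item[(b)] Every $\delta$-invariant morphism $f\co U\ot V\to X$ satisfies
\[
f(\lambda_U\ot1_V)=f(1_U\ot p_V)(c_{H,U}\ot1_V).
\]
\item[(c)] We have $p_{U\ot V}=(1_U\ot p_V)(c_{H,U}\kappa_U^{-1}\ot1_V)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{diag}, $\kappa_V=\lambda_{H\ot V}(1_H\ot u\ot1_V)$. The module axiom for
$H\ot V$ therefore gives
$\lambda_{H\ot V}(1_H\ot\kappa_V)=\kappa_V(m\ot1_V)$. Using~\eqref{pk} twice, we get
\[
p_V\lambda_{H\ot V}(1_H\ot\kappa_V)=\delta m\ot1_V=\delta\ot\delta\ot1_V
=(\delta\ot p_V)(1_H\ot\kappa_V).
\]
Cancelling $1_H\ot\kappa_V$ proves (a).

Let $W$ be the module $U\ot V$ in which the action on $U$ is replaced by the
trivial action $\varepsilon\ot1_U$. Then
\[
\lambda_W=(1_U\ot\lambda_V)(c_{H,U}\ot1_V),\qquad
p_W=(1_U\ot p_V)(c_{H,U}\ot1_V),
\]
and the definition~\eqref{diag} reads
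\begin{equation}\label{factor}
\lambda_{U\ot V}=(\lambda_U\ot1_V)\kappa_W.
\end{equation}
If $f$ is $\delta$-invariant, then~\eqref{factor} and~\eqref{pk} give
$f(\lambda_U\ot1_V)\kappa_W=\delta\ot f=fp_W\kappa_W$. Cancelling $\kappa_W$ proves
(b).

Finally, \eqref{factor} and coassociativity give
$\kappa_{U\ot V}=(\kappa_U\ot1_V)\kappa_W$. By~\eqref{pk} we obtain
$p_{U\ot V}=p_W(\kappa_U^{-1}\ot1_V)$, which is (c).
\end{proof}

\subsection{Proof of Theorem \ref*{closed}}
Define the \emph{rotation} $t_n=c_{1,n}(\phi\ot1_n)\co H^{n+1}\to H^{n+1}$. We
claim that
\begin{equation}\label{lift}
\tau_np_n=p_nt_n.
\end{equation}
Indeed,
\begin{align*}
\tau_np_n
&\eq{i}p_n(\lambda_{H^n}\ot1_H)(\tS\ot1_n\ot\sigma)\\
&\eq{ii}p_n(1_n\ot p_1)(c_{1,n}\ot1_H)(\tS\ot1_n\ot\sigma)
\eq{iii}p_nt_n.
\end{align*}
Step $(i)$ is the definition of $\tau_n$ and $p_n$. By Lemma~\ref{key}(a), $p_n$
is $\delta$-invariant on the module $H\ot H^n=H^n\ot H$, so $(ii)$ is
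Lemma~\ref{key}(b) with $U=H^n$ and $V=H$. Step $(iii)$ uses the naturality of
the braiding and $p_1(\tS\ot\sigma)=\phi$.

Since $\tau_n=p_n(1_n\ot\sigma)$, it follows from~\eqref{lift} that
\begin{equation}\label{orbit}
\tau_n^k=p_n\,t_n^{k-1}(1_n\ot\sigma)\qquad\text{for all }k\ge1.
\end{equation}
The powers of the rotation are
\begin{equation}\label{rot}
t_n^j=c_{j,n+1-j}(\Phi_j\ot1_{n+1-j})\qquad\text{for }0\le j\le n+1.
\end{equation}
This is clear for $j=0$. If it holds for some $j\le n$, then with $l=n-j$ we have
\[
t_n^{j+1}
\eq{i}c_{1,l+j}(1_H\ot c_{j,l})\big((\phi\ot\Phi_j)c_{j,1}\ot1_l\big)
\eq{ii}c_{j+1,l}(\Phi_{j+1}\ot1_l).
\]
In $(i)$ we expand $c_{j,1+l}$ by~\eqref{hex} and use naturality. In $(ii)$ we
use~\eqref{YB} and the relation $\Phi_{j+1}=c_{1,j}(\phi\ot\Phi_j)c_{j,1}$, which
comes from~\eqref{full}. Together, \eqref{orbit} and~\eqref{rot}
prove~\eqref{closedk}.

For $k=n+1$, Formula~\eqref{closedk} reads
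$\tau_n^{n+1}=p_n(\sigma\ot\Phi_n)=\lambda_{H^n}(\tS\sigma\ot\Phi_n)$. As
$(\delta,\sigma)$ is a modular pair, $\tS\sigma=S\sigma$. This is a coalgebra
morphism by~\eqref{anti}, so it acts on $H^n$ as $L^{\ot n}$. Hence
$\tau_n^{n+1}=(L\phi)^{\ot n}\Theta_n$, which is~\eqref{closedlast}
by~\eqref{phi}.\qed

\subsection{Proof of Formula \eqref{kth}}
We split off the last tensor factor of $p_nt_n$. With $U=H^{n-1}$, we have
\begin{align*}
p_nt_n
&\eq{i}(1_{n-1}\ot p_1)\,c_{1,n}(1_H\ot c_{1,n-1})(\phi\ot\kappa_U^{-1})\\
&\eq{ii}c_{1,n-1}(p_1t_1\ot1_{n-1})(1_H\ot\kappa_U^{-1})\\
&\eq{iii}c_{1,n-1}(\tau_1\ot\bar p_{n-1})(w\ot1_{n-1}).
\end{align*}
Step $(i)$ is Lemma~\ref{key}(c) and naturality, and $(ii)$ is~\eqref{YB} and
naturality. Step $(iii)$ uses~\eqref{lift} in degree $1$, Formula~\eqref{inv},
and $w=(p_1\ot1_H)(1_H\ot\Delta)$.

Put $j=k-2$ and $l=n-k$. By~\eqref{orbit} and~\eqref{rot},
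\[
\tau_n^k=(p_nt_n)\,c_{j,l+3}\,(\Phi_j\ot1_{l+2}\ot\sigma).
\]
Substitute the above expression for $p_nt_n$, move $w$ through $c_{j,l+3}$ by
naturality, and write $c_{j,l+3}=(1_H\ot c_{j,l+2})(c_{j,1}\ot1_{l+2})$. The result
is
\[
\tau_n^k=c_{1,n-1}(\tau_1\ot F)(c_{j,1}\ot1_{l+1})(1_j\ot w\ot1_l),
\]
where $F=\bar p_{n-1}\,c_{j,l+2}\,(\Phi_j\ot1_{l+1}\ot\sigma)$.

It remains to see that $F=F_{n,k}$. We have $\sigma=Ru$, and
$\Phi_j=R^{\ot j}\bar\Phi_j\gamma^{\ot j}$ by~\eqref{phi}. The morphism $R$ is left
$H$-linear by associativity, so the $j+1$ copies of $R$ pass through
$c_{j,l+2}$ and then through $\bar p_{n-1}$. Therefore
\[
F=(1_l\ot R^{\ot j+1})\,
\big[\bar p_{n-1}\,c_{j,l+2}\,(\bar\Phi_j\ot1_{l+1}\ot u)\big]\,
(\gamma^{\ot j}\ot1_{l+1}).
\]
By~\eqref{closedk} for the pair $(\varepsilon,u)$, the bracket is
$\bar\tau_{n-1}^{\,k-1}$.\qed

\subsection{Proof of Formula \eqref{last}}
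Since $\Theta_1=1_H$, Formula~\eqref{closedlast} gives $\tau_1^2=\ad\,S^2\gamma$.
For $n\ge2$, Formulas~\eqref{closedlast} and~\eqref{full} then give
\[
\tau_n^{n+1}=(\tau_1^2)^{\ot n}\,c_{1,n-1}(1_H\ot\Theta_{n-1})c_{n-1,1}
=c_{1,n-1}(\tau_1^2\ot\tau_{n-1}^n)c_{n-1,1},
\]
and we conclude by applying Corollary~\ref{compare} to $\tau_{n-1}^n$.\qed

\section{Proof of Theorem \ref*{trace}}\label{pf2}

Put $\beta_n=r^{\star(n+1)}(\alpha\ot1_{n+1})\co H^{n+1}\to C^{n+1}$, so that
$\alpha_n=\beta_n(u\ot1_n)$.

\subsection{The paracocyclic operators}
For a left $H$-module $U$, call $f\co C\ot U\to X$ \emph{balanced} if
$f(r\ot1_U)=f(1_C\ot\lambda_U)$, and denote this common value by $f'$. Suppose
that $f$ and $g\co C\ot V\to Y$ are balanced. Expand $(f\star g)(r\ot1)$
by~\eqref{modcoalg} and $(f\star g)(1\ot\lambda_{U\ot V})$ by~\eqref{diag}. Both
become
\[
(f'\ot g')(1_C\ot b\ot1_V)(\Delta_C\ot\Delta\ot1_{U\ot V}),
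\]
where, by~\eqref{hex},
\[
b=(1_H\ot c_{C\ot H,U})(c_{C,H}\ot1_{H\ot U})
=(c_{C,H\ot U}\ot1_H)(1_{C\ot H}\ot c_{H,U}).
\]
Thus $f\star g$ is balanced. Since $r$ is balanced, so is $r^{\star(n+1)}$, and
the first condition in~\eqref{tracedef} shows that $\beta_n$ is
$\delta$-invariant.

Apply Lemma~\ref{key}(b) to $\beta_n$ with $U=H$ and $V=H^n$, and precompose with
$1_H\ot u\ot1_n$. This gives $\beta_n=\alpha_np_n$. Hence
$\alpha_n\tau_n=\beta_n(1_n\ot\sigma)$, and
\begin{align*}
\beta_n(1_n\ot\sigma)
&\eq{i}(r^{\star n}\ot1_C)(1_C\ot c_{C,H^n})
\big((1_C\ot r(1_C\ot\sigma))\Delta_C\alpha\ot1_n\big)\\
&\eq{ii}(r^{\star n}\ot1_C)\,c_{C,C\ot H^n}
\big((\theta_C\ot1_C)\Delta_C\alpha\ot1_n\big)
\eq{iii}\tau_n^C\alpha_n.
\end{align*}
Step $(i)$ uses $r^{\star(n+1)}=r^{\star n}\star r$ and naturality. Step $(ii)$
uses the second condition in~\eqref{tracedef} and~\eqref{hex}, and $(iii)$ is
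naturality.

\subsection{The cofaces and codegeneracies}
Applying~\eqref{modcoalg} to a single factor of a $\star$-power of $r$ gives
\[
d_i^C\beta_{n-1}=\beta_n(1_i\ot\Delta\ot1_{n-1-i}),\qquad
s_j^C\beta_{n+1}=\beta_n(1_{j+1}\ot\varepsilon\ot1_{n-j})
\]
for $0\le i<n$ and $0\le j\le n$. Inserting $u$ in the first argument and using
$\Delta u=u\ot u$, we get $d_i^C\alpha_{n-1}=\alpha_nd_i$ and
$s_j^C\alpha_{n+1}=\alpha_ns_j$. Finally, $\tS u=u$ implies $d_n=\tau_nd_0$, so
that $\alpha_nd_n=\tau_n^Cd_0^C\alpha_{n-1}=d_n^C\alpha_{n-1}$.\qed

\end{document}
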